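\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Bergman metrics and momentum balance]
{Convergence speed of symplectic Bergman metrics via momentum balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

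\keywords{Kodaira map, Bergman metric, renormalized Bochner Laplacian,
stress tensor}
\subjclass[2020]{58J60, 53D50}

\begin{abstract}
The low-lying eigensections of the Bochner Laplacian on the $p$-th power of a
prequantum line bundle map a compact symplectic manifold to a projective space.
Lu, Ma and Marinescu proved that the rescaled pull-backs of the Fubini-Study
form approximate the symplectic form up to $\cO(p^{-2})$. We give a short proof
of their theorem. The error is the differential of the normalized probability
current of the eigensections, and the momentum balance law expresses this
current through the divergence of a tensor whose leading term is parallel.
No coefficient of the Bergman kernel expansion beyond the leading one has to
be computed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

A K\"ahler form $\omega$ representing the curvature of a positive line bundle
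$L$ is a limit of forms of algebraic origin, namely the pull-backs of the
Fubini-Study form by the Kodaira maps of $L^p$, divided by $p$. This was proved
by Tian \cite{Tian} in the $\cC^2$ topology and by Ruan \cite{Ruan} in the
$\cC^\infty$ topology. The error equals
$\frac{\sqrt{-1}}{2\pi p}\p\ov\p\log\rho_p$, where $\rho_p$ is the Bergman
kernel on the diagonal. The expansion of $\rho_p$ due to Catlin \cite{Catlin}
and Zelditch \cite{Zelditch} therefore shows that the error is $\cO(p^{-2})$,
and this order cannot be improved in general, see \cite[(5.1.23)]{MM07}.

On a symplectic manifold, holomorphic sections are replaced by the bound states
of an operator introduced by Guillemin and Uribe \cite{GU}. The setting is as
follows. Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$,
and let $(L,h^L)$ be a Hermitian line bundle with a Hermitian connection
$\nabla^L$ whose curvature satisfies
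\begin{equation}\label{e:preq}
\frac{\sqrt{-1}}{2\pi}R^L=\omega .
\end{equation}
Fix an almost complex structure $J$, not assumed integrable, for which
$g:=\omega(\cdot,J\cdot)$ is a $J$-invariant Riemannian metric. Sections of
$L^p:=L^{\otimes p}$ carry the $L^2$ product defined by $h^L$ and
$dv_X=\omega^n/n!$. For $\Phi\in\cC^\infty(X,\R)$, the \emph{renormalized
Bochner Laplacian} is
\begin{equation}\label{e:lap}
\Delta_{p,\Phi}=\Delta^{L^p}-2\pi np+\Phi,\qquad
\Delta^{L^p}=(\nabla^{L^p})^*\nabla^{L^p}.
\end{equation}
Its spectrum lies in $[-C_L,C_L]\cup[4\pi p-C_L,+\infty)$ for a constant $C_L$
independent of $p$, see \cite{GU} and \cite[Corollary 1.2]{MM02}. Denote by
$\mH_p$ the span of the eigensections with eigenvalue in $[-C_L,C_L]$. Away from
the common zeros of these sections, one has the \emph{Kodaira map} with values
in the space $\mathbb{P}(\mH_p^*)$ of hyperplanes of $\mH_p$,
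\begin{equation}\label{e:kod}
\Phi_p(x)=\{s\in\mH_p: s(x)=0\}.
\end{equation}
The $L^2$ product determines the Fubini-Study form $\FS$ on
$\mathbb{P}(\mH_p^*)$, whose lift to $\mH_p^*\setminus\{0\}$ is
$\frac{\sqrt{-1}}{2\pi}\p\ov\p\log\|v\|^2$.

Ma and Marinescu \cite[Theorem 3.6]{MM08} showed that
$\frac1p\Phi_p^*\FS=\omega+\cO(p^{-1})$. For related results with other spaces
of almost holomorphic sections, see \cite{BU,SZ}. The K\"ahler rate was reached
by Lu, Ma and Marinescu \cite[Theorem 0.1]{LMM}, and was used by Keller and
Lejmi \cite{KL} to extend Donaldson's lower bound for the Calabi functional
\cite{Do05} to almost-K\"ahler metrics. The aim of this note is a new proof of
the theorem of Lu, Ma and Marinescu.

\begin{thm}\label{t:main}
Let $(X,\omega)$, $(L,h^L,\nabla^L)$, $J$ and $\Phi$ be as above. There is
$p_0$ such that $\Phi_p$ is defined on all of $X$ for $p\geqslant p_0$. For each
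$\ell\in\N$ there is $C_\ell>0$ such that
\begin{equation}\label{e:main}
\Big|\frac1p\Phi_p^*\FS-\omega\Big|_{\cC^\ell}\leqslant\frac{C_\ell}{p^2}
\qquad\text{for all }p\geqslant p_0 .
\end{equation}
\end{thm}

The proof in \cite{LMM} evaluates the coefficient of $p^{-1}$ in
$\frac1p\Phi_p^*\FS$. This requires the first two correction terms of the
near-diagonal expansion of the Bergman kernel of $\mH_p$, and a long calculation
with $\nabla J$, $\nabla\nabla J$ and the Riemannian curvature, at the end of
which everything cancels. We replace that calculation by two exact identities.
The first says that $\Phi_p^*\FS-p\omega$ is the differential of
$\beta_p/2\pi\rho_p$, where $\rho_p$ and $\beta_p$ are the density and the
current of the bound states. The second expresses $p\beta_p$ in terms of
$\rho_p$ and the divergence of their kinetic stress tensor $T_p$. The leading
term of $T_p$ is a constant multiple of $g$ and has no divergence, which gains
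the missing factor $p^{-1}$.

The only asymptotic input is the expansion of Ma and Marinescu
\cite{MM07,MM08}, which is also the starting point of \cite{LMM}. We need just
its Gaussian leading term and the parity of the next one. No result proved in
\cite{LMM} is used.

Both identities are classical in nature. The first is the description of $\FS$
as the curvature of the Hopf connection. The second is the stationary momentum
balance of quantum hydrodynamics, which goes back to Madelung \cite{Mad} and
Takabayasi \cite{Tak}. In the theory of the quantum Hall effect it serves as a
Ward identity relating current and stress, see for instance
\cite[(30), (31)]{NSW}. Our contribution is to observe that together they
yield Theorem \ref{t:main}.

The note has three further sections. Section \ref{s1} extracts the leading terms
of $\rho_p$ and $T_p$ from the Bergman kernel expansion. Section \ref{s2}
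deduces Theorem \ref{t:main} from the balance law, stated there as Theorem
\ref{t:bal}. Section \ref{s3} establishes this law.

Throughout, $\nabla$ stands for the Levi-Civita connection, for $\nabla^{L^p}$,
and for the connections they induce. Hermitian products
$\langle\cdot,\cdot\rangle$ are pointwise and linear in the first argument.
With $\{e_k\}$ a local orthonormal frame of $TX$, we write
$\Delta=-\sum_k\nabla^2_{e_k,e_k}$ on functions and
$(\dive T)(V)=\sum_k(\nabla_{e_k}T)(e_k,V)$ for a symmetric $2$-tensor $T$.
A sequence of tensor fields on $X$ is $\cO(p^a)$ if, for \emph{every} $\ell$,
its $\cC^\ell$ norm is at most $C_\ell\,p^a$ for large $p$. Such estimates may
thus be differentiated and multiplied.

\section{Leading terms of the generalized Bergman kernel}\label{s1}

Choose an orthonormal basis $s_1,\dots,s_{d_p}$ of $\mH_p$ consisting of
eigensections of $\Delta_{p,\Phi}$. Define a function $\rho_p$, a real $1$-form
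$\beta_p$ and a real symmetric $2$-tensor $T_p$ on $X$ by
\begin{equation}\label{e:def}
\rho_p=\sum_i|s_i|^2,\quad
\beta_p(U)=\im\sum_i\langle\nabla_Us_i,s_i\rangle,\quad
T_p(U,V)=\re\sum_i\langle\nabla_Us_i,\nabla_Vs_i\rangle .
\end{equation}

Given $x_0\in X$, use normal coordinates $Z\in T_{x_0}X$ around $x_0$, and let
$z\in\C^n$ be the coordinates of $Z$ in a unitary basis of $(T_{x_0}X,J,g)$.
Write $dv_X=\kappa(Z)\,dZ$. As always in normal coordinates,
\begin{equation}\label{e:kappa}
\kappa(0)=1,\qquad d\kappa(0)=0 .
\end{equation}
Let $e$ be a unit frame of $L^p$ which is parallel along the geodesics issuing
from $x_0$, and write $s_i=f_ie$. In this frame the \emph{generalized Bergman
kernel}, that is, the kernel of the orthogonal projection onto $\mH_p$, is the
function
\[
P_{p,x_0}(Z,Z')=\sum_if_i(Z)\ov{f_i(Z')} .
\]
It is modelled on the Gaussian
\begin{equation}\label{e:gauss}
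\cP(Z,Z')=\exp\Big(-\frac\pi2|z|^2-\frac\pi2|z'|^2
+\pi\sum_{j=1}^nz_j\ov{z}{}'_j\Big).
\end{equation}
We quote the expansion of Ma and Marinescu, \cite[Theorem 8.3.8]{MM07} (see also
\cite[\S1]{MM08}), truncated after its first correction term.

\begin{thm}\label{t:exp}
There are polynomials $Q_{x_0}(Z,Z')$, depending smoothly on $x_0$ and odd under
$(Z,Z')\mapsto(-Z,-Z')$, with the following property. Define $E_{p,x_0}$ by
\begin{equation}\label{e:exp}
p^{-n}P_{p,x_0}(Z,Z')=
\frac{\big(\cP+p^{-1/2}Q_{x_0}\cP\big)(\sqrt p\,Z,\sqrt p\,Z')}
{\kappa^{1/2}(Z)\,\kappa^{1/2}(Z')}+E_{p,x_0}(Z,Z').
\end{equation}
For all $\ell,m\in\N$ there is $C>0$ such that, for large $p$,
$|Z|,|Z'|\leqslant p^{-1/2}$ and $|\alpha|+|\alpha'|\leqslant m$,
\begin{equation}\label{e:rem}
\big|\p_Z^{\alpha}\p_{Z'}^{\alpha'}E_{p,x_0}(Z,Z')\big|_{\cC^\ell(X)}
\leqslant C\,p^{\frac m2-1},
\end{equation}
the $\cC^\ell(X)$ norm being taken with respect to $x_0$.
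\end{thm}

We use it only through the next lemma, which is a form of the asymptotic
isometry property of $\Phi_p$ known from \cite{MM08}.

\begin{lemma}\label{l:lead}
We have
\begin{equation}\label{e:lead}
\rho_p=p^n+\cO(p^{n-1}),\qquad T_p=\pi p^{n+1}g+\cO(p^n).
\end{equation}
\end{lemma}

\begin{proof}
For $U,V\in T_{x_0}X$, let $\p_U$ and $\p'_V$ be the directional derivatives in
$Z$ and $Z'$ respectively. Since $\nabla e$ vanishes at $x_0$,
\[
\rho_p(x_0)=P_{p,x_0}(0,0),\qquad
T_p(U,V)=\re\,\p_U\p'_VP_{p,x_0}(0,0).
\]
Insert \eqref{e:exp} in these formulas. Each of the variables $Z,Z'$ is
differentiated at most once, so by \eqref{e:kappa} the factors $\kappa^{1/2}$
have no effect. The function $Q_{x_0}\cP$ is odd, so its value and its second
derivatives vanish at the origin. By \eqref{e:gauss}, $\cP(0,0)=1$ and
$\re\,\p_U\p'_V\cP(0,0)=\pi g(U,V)$. Hence
\[
p^{-n}\rho_p(x_0)=1+E_{p,x_0}(0,0),\qquad
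p^{-n}T_p(U,V)=\pi p\,g(U,V)+\re\,\p_U\p'_VE_{p,x_0}(0,0).
\]
Now apply \eqref{e:rem} with $m=0$ and with $m=2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s2}

By \eqref{e:lead}, there is $p_0$ such that $\rho_p\geqslant p^n/2$ on $X$ for
$p\geqslant p_0$. For these $p$ the map $\Phi_p$ is defined everywhere. Moreover,
$1/\rho_p=\cO(p^{-n})$.

\begin{lemma}\label{l:exact}
For $p\geqslant p_0$,
\begin{equation}\label{e:exact}
\Phi_p^*\FS=p\,\omega+\frac1{2\pi}\,d\Big(\frac{\beta_p}{\rho_p}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be any local unit frame of $L^p$. Then
$\nabla e=-\sqrt{-1}\,\theta\otimes e$ for a real $1$-form $\theta$, and
$d\theta=2\pi p\,\omega$ by \eqref{e:preq}. Write $s_i=f_ie$. If $\mH_p^*$ is
identified with $\C^{d_p}$ by means of the basis dual to $\{s_i\}$, then
$f=(f_1,\dots,f_{d_p})$ is a local lift of $\Phi_p$ to $\C^{d_p}\setminus\{0\}$,
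and $\|f\|^2=\rho_p$. For a real function $u$ on a complex manifold one has
$\sqrt{-1}\,\p\ov\p u=d\im\p u$. The lift of $\FS$ is therefore
\[
\frac1{2\pi}\,d\,\frac{\im\sum_i\ov v_i\,dv_i}{\|v\|^2}\,.
\]
From $\langle\nabla s_i,s_i\rangle=\ov f_i\,df_i-\sqrt{-1}\,|f_i|^2\theta$ we get
$\im\sum_i\ov f_i\,df_i=\rho_p\theta+\beta_p$. Pulling back by the smooth map $f$
gives $\Phi_p^*\FS=\frac1{2\pi}d(\theta+\beta_p/\rho_p)$, which is
\eqref{e:exact}.
\end{proof}

It remains to estimate the current $\beta_p$. The following balance law, proved
in Section \ref{s3}, does this.

\begin{thm}\label{t:bal}
For every $p$,
\begin{equation}\label{e:bal}
2\pi p\;\beta_p\circ J
=\dive T_p+\frac12\,\rho_p\,d\Phi+\frac14\,d\Delta\rho_p .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\nabla g=0$, Lemma \ref{l:lead} gives
\[
\dive T_p=\dive\big(T_p-\pi p^{n+1}g\big)=\cO(p^n).
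\]
The other two terms on the right of \eqref{e:bal} are also $\cO(p^n)$, because
$\rho_p=\cO(p^n)$. As $J$ is invertible, $\beta_p=\cO(p^{n-1})$, and so
$\beta_p/\rho_p=\cO(p^{-1})$. By Lemma \ref{l:exact},
\[
\frac1p\Phi_p^*\FS-\omega
=\frac1{2\pi p}\,d\Big(\frac{\beta_p}{\rho_p}\Big)=\cO(p^{-2}).\qedhere
\]
\end{proof}

\begin{rem}
The form of the expansion \eqref{e:exp} does not by itself force the rate
$p^{-2}$. In \cite{MM08} an expansion of the same shape, with the same parity
and with a Gaussian adapted to the metric, is proved for all $J$-invariant
metrics, and \eqref{e:main} is false in that generality. Indeed, take a connected
Riemann surface with a conformal metric such that $\omega=e^u\,dv_X$ with $u$
nonconstant, and take $\Phi=0$. For large $p$ the bound states are the
holomorphic sections, and $\rho_p=pe^u+\cO(1)$ by \cite[Theorem 0.1]{MM08}. Thus
$\frac1p\Phi_p^*\FS-\omega=\frac{\sqrt{-1}}{2\pi p}\p\ov\p u+\cO(p^{-2})$.
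The hypothesis $g=\omega(\cdot,J\cdot)$ is what makes the leading term of $T_p$
parallel and the term subtracted in \eqref{e:lap} constant on $X$.
\end{rem}

\section{Proof of Theorem \ref{t:bal}}\label{s3}

Both sides of \eqref{e:bal} are sums over the basis $\{s_i\}$, so it suffices to
treat a single eigensection $s$, say with eigenvalue $\lambda$. Let $\rho$,
$\beta$, $T$ be its contributions to \eqref{e:def}. By \eqref{e:lap},
\begin{equation}\label{e:eig}
-\sum_k\nabla^2_{e_k,e_k}s=Ws,\qquad W:=\lambda+2\pi np-\Phi .
\end{equation}
The function $W$ is real and $dW=-d\Phi$. Applying $\Delta$ to $\rho=|s|^2$ gives
\begin{equation}\label{e:boch}
|\nabla s|^2=W\rho-\tfrac12\Delta\rho .
\end{equation}

Let $V$ be a real tangent vector. By the Leibniz rule,
\begin{equation}\label{e:div}
(\dive T)(V)=\re\sum_k\langle\nabla^2_{e_k,e_k}s,\nabla_Vs\rangle
+\re\sum_k\langle\nabla_{e_k}s,\nabla^2_{e_k,V}s\rangle .
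\end{equation}
By \eqref{e:eig}, the first term on the right is $-\frac12W\,d\rho(V)$. In the
second we commute the derivatives. By \eqref{e:preq} and
$\omega(e_k,V)=-g(e_k,JV)$,
\[
\nabla^2_{e_k,V}s=\nabla^2_{V,e_k}s+pR^L(e_k,V)s
=\nabla^2_{V,e_k}s+2\pi\sqrt{-1}\,p\,g(e_k,JV)\,s .
\]
The second term of \eqref{e:div} is therefore
\[
\tfrac12\big(d|\nabla s|^2\big)(V)
+2\pi p\re\big\langle\nabla_{JV}s,\sqrt{-1}\,s\big\rangle
=\tfrac12\big(d|\nabla s|^2\big)(V)+2\pi p\,\beta(JV).
\]
Adding the two terms and using \eqref{e:boch}, we obtain
\begin{align*}
\dive T&=-\tfrac12W\,d\rho+\tfrac12\,d\big(W\rho-\tfrac12\Delta\rho\big)
+2\pi p\,\beta\circ J\\
&=-\tfrac12\rho\,d\Phi-\tfrac14\,d\Delta\rho+2\pi p\,\beta\circ J .
\end{align*}
The eigenvalue $\lambda$ no longer appears, and summing over $s=s_1,\dots,s_{d_p}$
gives \eqref{e:bal}. This proves Theorem \ref{t:bal}, and with it Theorem
\ref{t:main}.\qed

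\end{document}
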